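\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\Hm}{\mathcal H}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Limit sets of hyperbolic convex bodies\\ with finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a closed subset of the sphere at infinity of $\HH^n$, $n\ge3$, to be the limit set of a convex body of finite volume. The condition is the convergence of a series of products of weighted Jones numbers. It comes from a two-sided estimate for the volume of the convex hull of an arbitrary closed set, with constants depending only on $n$. We deduce that the class of these limit sets is invariant under $C^{1,1}$ diffeomorphisms, and that for $n=3$ the ones lying on a smooth arc are exactly the Beurling--Carleson sets. We also obtain sharp results on their size and rectifiability.

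\medskip
\noindent{\small AMS classification numbers: 52A55, 28A75, 51M25.}
\end{abstract}

\section{Introduction}

A convex subset of hyperbolic space can reach the sphere at infinity and still have finite volume, the familiar example being an ideal simplex. Our aim is to decide exactly which subsets of the sphere can be reached in this way. One expects that such a set has to be both small and nearly flat, and the problem is to find the right balance between the two.

Throughout, $n=d+1\ge 3$. A \emph{convex body} is a closed convex subset of $\HH^n$ with non-empty interior. Its \emph{limit set} is the set of its accumulation points in $\partial\HH^n=\RR^d\cup\{\infty\}$. Call a closed set $E\subset\partial\HH^n$ \emph{attainable} if it is the limit set of a convex body of finite volume. Any such body contains the convex hull $\C(E)$. Thus if $E$ lies in no round $(d-1)$-sphere, it is attainable exactly when $\Vol\C(E)<\infty$. The basic restriction on attainable sets is due to Rivin~\cite{Rivin}:

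\begin{thm}\label{thm:rivin}
An attainable set has upper Minkowski dimension at most $(n-1)/2$.
\end{thm}

Rivin also constructed large attainable sets. Benjamini and Eldan~\cite{BE} showed that the volume of the hull of finitely many points grows at most linearly with their number, and volumes of hulls in $\HH^3$ have recently been studied by MacMahon~\cite{Mac}. Dimension alone cannot decide the question: we shall meet countable sets which are $C^1$ diffeomorphic, one attainable and the other not. As far as we know, no necessary and sufficient condition has been given, even for $n=3$.

Our condition uses a weighted form of the numbers introduced by Jones~\cite{Jones} in his travelling salesman theorem. For a closed set $E\subset\RR^d$, a point $\xi\in E$, a scale $t>0$ and $0\le k\le d-1$, put
\[
\beta_k(\xi,t)=\min_L\ \sup_{y\in E}\ \frac{t\,\dist(y,L)}{t^2+|y-\xi|^2},
\]
where $L$ runs over the affine $k$-planes through $\xi$. A \emph{net} at scale $t$ is a maximal subset of $E$ whose points are at mutual distance at least $t$. For $j\in\ZZ$ we write $t_j=2^{-j}$ and let $N_j$ be a net at scale $t_j$. The whole sphere is not attainable, so after a M\"obius transformation we need only consider compact subsets of $\RR^d$. The main result is:

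\begin{thm}\label{thm:main}
Let $E\subset\RR^d$ be compact and non-empty, and choose any nets $N_j$. Then $E$ is attainable if and only if
\[
S(E)=\sum_{j\ge0}\ \sum_{\xi\in N_j}\ \prod_{k=0}^{d-1}\bigl(\beta_k(\xi,t_j)+t_j\bigr)<\infty .
\]
\end{thm}

\noindent The contribution of distant points to $\beta_k$ cannot be omitted, see Remark~\ref{rem:tails}.

By its definition, attainability is invariant under M\"obius transformations. The criterion shows that much more is true.

\begin{thm}\label{thm:invariance}
The image of an attainable set under a $C^{1,1}$ diffeomorphism between open subsets of the sphere is attainable.
\end{thm}

\noindent For $n=3$ no weaker modulus of continuity for the derivative will do, see Proposition~\ref{prop:rough}.

For sets lying on a smooth arc in the plane, the criterion reduces to a condition well known from the study of boundary zeros of analytic functions~\cite{Car1}. A \emph{gap} of a compact subset $E$ of an arc is a component of the complement with both endpoints in $E$. We call $E$ a \emph{Beurling--Carleson set} if it has length zero and the lengths $|I|$ of its gaps satisfy $\sum|I|\log(1/|I|)<\infty$.

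\begin{thm}\label{thm:BC}
Let $n=3$. A compact subset of an embedded $C^{1,1}$ arc is attainable if and only if it is a Beurling--Carleson set.
\end{thm}

In higher dimensions whole submanifolds can be attained, provided they are smooth enough.

\begin{thm}\label{thm:holder}
Let $1\le k\le d-1$ and $0<\alpha\le1$. Every compact subset of every embedded $k$-dimensional $C^{1,\alpha}$ submanifold of $\RR^d$ is attainable if and only if $\alpha(d-k)>k$.
\end{thm}

We can also say exactly how large an attainable set can be. The answer depends on the parity of $n$. We write $\Hm^h$ for Hausdorff measure with gauge $h$, and $\Hm^k$ when $h(r)=r^k$.

\begin{thm}\label{thm:odd}
Let $n=2k+1$. Let $h(r)=r^kg(r)$ be continuous and increasing on $(0,1]$, with $h(0+)=0$ and $g$ non-increasing. There is an attainable set $E$ with $\Hm^h(E)>0$ if and only if
\[
\int_0^1\frac{dr}{r\,g(r)}<\infty .
\]
In particular $\Hm^k(E)=0$ for every attainable $E$.
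\end{thm}

\begin{thm}\label{thm:even}
Let $n=2k+2$ and let $E\subset\RR^d$ be attainable. Then $\Hm^k(E)<\infty$, and apart from a set of $\Hm^k$ measure zero, $E$ is covered by countably many $k$-dimensional Lipschitz graphs.
\end{thm}

\noindent In this case $\Hm^k(E)$ can be positive, by Theorem~\ref{thm:holder}.

Behind Theorems~\ref{thm:main}--\ref{thm:even} lies the following estimate. It applies to any closed subset of the sphere with at least two points, once one of them has been moved to $\infty$.

\begin{prop}\label{prop:volume}
There is $c=c(d)$ such that, for every non-empty closed set $E\subset\RR^d$ and every choice of nets,
\[
c^{-1}\Vol\C(E\cup\{\infty\})\ \le\ \sum_{j\in\ZZ}\ \sum_{\xi\in N_j}\ \prod_{k=0}^{d-1}\beta_k(\xi,t_j)\ \le\ c\,\Vol\C(E\cup\{\infty\}).
\]
\end{prop}

The principle that the thickness of a convex hull reflects the Jones numbers of its limit set is not new. It appears in the work of Bishop and Jones~\cite{BJ} on Kleinian groups, and in Bishop's characterisation~\cite{Bishop} of Weil--Petersson curves by square summability of either quantity. Here the limit set is arbitrary, so the hull may be thin in several directions at once.

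Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:ident} we prove Theorems~\ref{thm:main} and~\ref{thm:invariance}, taking Proposition~\ref{prop:volume} for granted. Section~\ref{sec:examples} treats sets on arcs and submanifolds, and contains the proofs of Theorems~\ref{thm:BC} and~\ref{thm:holder}. Proposition~\ref{prop:volume} is proved in Section~\ref{sec:volume}, which uses only Section~\ref{sec:prelim}. The last two sections deal with Theorems~\ref{thm:odd} and~\ref{thm:even}.

\section{Preliminaries}\label{sec:prelim}

We write $A\lesssim B$ for $A\le cB$, and $A\asymp B$ if also $B\lesssim A$. In this section and in Section~\ref{sec:volume} the constants depend only on $d$. Elsewhere they may depend on the sets and maps under discussion, but never on the point $\xi$ or the scale $t$. The Lebesgue measure of $X$ is $|X|$.

\subsection{The paraboloid model}

Let $(z,s)\in\RR^d\times(0,\infty)$ be upper half-space coordinates and put $q=|z|^2+s^2$. In the coordinates $(z,q)$, hyperbolic space is the region $P=\{q>|z|^2\}$. This model is projectively equivalent to the Klein model, so hyperbolic and Euclidean convexity agree. A point $y\in\RR^d$ at infinity becomes $\hat y=(y,|y|^2)$, and $\infty$ becomes the upward vertical direction. The same lifting is standard in the study of Delaunay triangulations~\cite{ES}.

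The volume element is
\begin{equation}\label{eq:dvol}
\frac{dz\,ds}{s^{d+1}}=\frac{dz\,dq}{2s^{d+2}} .
\end{equation}
As functions of $(z,q)$, the square of the height $s^2=q-|z|^2$ is concave, while
\[
\ell_\xi=s^2+|z-\xi|^2=q-2\,\xi\cdot z+|\xi|^2
\]
is affine for each $\xi\in\RR^d$. Note that $\ell_\xi(\hat y)=|y-\xi|^2$.

In the Klein model, every point of the convex hull of a compact set is a finite convex combination of its points. Hence for closed $E\subset\RR^d$, the hull $\C(E\cup\{\infty\})$ consists of the points of $P$ lying in or vertically above $\conv\{\hat y:y\in E\}$. Thus $(z,s)$ is in this hull if and only if there are finitely many $y_i\in E$ and $p_i>0$ with
\begin{equation}\label{eq:variance}
\sum p_i=1,\qquad \sum p_iy_i=z,\qquad \sum p_i|y_i-z|^2\le s^2 .
\end{equation}

\subsection{Widths}

Let $X\subset\RR^d$ be a bounded set containing $0$. For a linear subspace $L$ put $e(L)=\sup_{x\in X}\dist(x,L)$. The \emph{widths} of $X$ are the numbers $w_k=\min_{\dim L=k}e(L)$ for $0\le k\le d-1$. They decrease with $k$.

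\begin{lemma}\label{lem:widths}
\begin{enumerate}
\item[(i)] There is a possibly degenerate ellipsoid $\mathcal E$ centred at $0$, with semi-axes $\lambda_0\ge\dots\ge\lambda_{d-1}$, such that
\[
\mathcal E\subset\overline{\conv}(X\cup-X)\subset\sqrt d\,\mathcal E
\qquad\text{and}\qquad \lambda_k\le w_k\le\sqrt d\,\lambda_k .
\]
\item[(ii)] If $D$ is a closed ball of radius $r\ge0$, then $|\conv X+D|\asymp\prod_{k=0}^{d-1}(w_k+r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusions are John's theorem for the symmetric convex set $Y=\overline{\conv}(X\cup-X)$, see~\cite{Schneider}. The sets $X$ and $Y$ have the same widths, and the widths of $\mathcal E$ are its semi-axes. This gives (i), and also $|Y|\asymp\prod w_k$.

Put $K=\conv X$. Since $0\in K$, the Rogers--Shephard inequality~\cite{Schneider} gives
\[
|K|\le|Y|\le|K-K|\le\tbinom{2d}{d}|K|.
\]
This is (ii) for $r=0$. In general, centre $D$ at $0$ and apply this case to $X+D$, whose widths are $w_k+r$.
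\end{proof}

\subsection{The local hull}

Let $E\subset\RR^d$ be closed, $\xi\in E$ and $t>0$. Define
\[
\phi(y)=\phi_{\xi,t}(y)=\frac{t\,(y-\xi)}{t^2+|y-\xi|^2},\qquad K(\xi,t)=\conv\phi(E).
\]
The set $K(\xi,t)$ contains $0$ and lies in the closed ball of radius $1/2$ about $0$. The widths of $\phi(E)$ are the numbers $\beta_k(\xi,t)$. Therefore
\begin{equation}\label{eq:K}
|K(\xi,t)|\asymp\prod_{k=0}^{d-1}\beta_k(\xi,t).
\end{equation}
We shall often use the identity
\begin{equation}\label{eq:invert}
y-\xi=t\Bigl(1+\frac{|y-\xi|^2}{t^2}\Bigr)\phi(y).
\end{equation}
It shows that
\begin{equation}\label{eq:near}
y\in\xi+(1+a^2)\,t\,K(\xi,t)\qquad\text{if } y\in E \text{ and } |y-\xi|\le at .
\end{equation}

The local hull has a natural lift to the paraboloid model.

\begin{lemma}\label{lem:lift}
There is a convex set $\hat K(\xi,t)\subset\conv\{\hat y:y\in E\}$ whose vertical projection to $\RR^d$ is $\xi+tK(\xi,t)$, and on which $\ell_\xi\le t^2$.
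\end{lemma}

\begin{proof}
Take the convex hull of the points
\[
\hat\xi+\frac{t^2}{t^2+|y-\xi|^2}\,(\hat y-\hat\xi),\qquad y\in E.
\]
Such a point projects to $\xi+t\phi(y)$, and the affine function $\ell_\xi$ has there the value $t^2|y-\xi|^2/(t^2+|y-\xi|^2)\le t^2$.
\end{proof}

\section{Identification of the attainable sets}\label{sec:ident}

Here we prove Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:volume}. The extra terms $t_j$ in $S(E)$ come from the interior of the body: seen from height $t$ above a limit point, a fixed ball thickens the body by about $t$ in every direction. From now on we abbreviate
\[
b_k=b_k(\xi,t)=\beta_k(\xi,t)+t .
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $S(E)<\infty$ for some choice of nets. Choose $R\ge1$ with $|y|\le R$ on $E$. Let $F$ consist of the $2d$ points $\pm4Re_i$, where the $e_i$ are the coordinate vectors. Put $E^+=E\cup F$, with numbers $\beta_k^+$. For $j\ge0$ the set $N_j\cup F$ is a net for $E^+$.

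If $\xi\in E$ then $|\phi_{\xi,t}|\le t$ on $F$, so $\beta_k^+\le b_k$. If $\xi\in F$ then $\beta^+_0\le t$. For $j<0$, a net of $E^+$ has boundedly many points and $\beta_0^+\le 8R/t_j$. So the series of Proposition~\ref{prop:volume} converges for $E^+$, and $\C(E^+\cup\{\infty\})$ has finite volume.

This hull has non-empty interior, so it contains a closed hyperbolic ball. The convex hull of that ball and $E$ is a convex body of finite volume. Its limit set is exactly $E$, because the ball of the Klein model is strictly convex.

Conversely, let $C$ be a convex body of finite volume with limit set $E$, and choose any nets. Work in the paraboloid model. Then $C$ contains a compact set $B=D\times J$, where $D\subset\RR^d$ is a ball and $J$ is an interval. For $j\ge0$, $t=t_j$ and $\xi\in N_j$, put
\[
U(\xi,t)=\tfrac12\hat K(\xi,t)+\tfrac12\bigl(\hat\xi+t^2(B-\hat\xi)\bigr).
\]
By convexity this set lies in the closure of $C$. On it we have $\ell_\xi\lesssim t^2$, by Lemma~\ref{lem:lift} and because $\ell_\xi$ is affine. Concavity of $s^2$ gives $s^2\ge\frac12t^2\min_Bs^2$. Thus $U(\xi,t)\subset C$, and on $U(\xi,t)$ we have $s\asymp t$ and $|z-\xi|\lesssim t$. It follows that each point of $C$ lies in a bounded number of these sets.

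The vertical projection of $U(\xi,t)$ is a translate of $\frac t2\bigl(K(\xi,t)+tD\bigr)$. Each of its non-empty vertical fibres has length at least $t^2|J|/2$. By Lemma~\ref{lem:widths}, its Euclidean volume is therefore $\gtrsim t^{d+2}\,b_0\cdots b_{d-1}$. By~\eqref{eq:dvol}, its hyperbolic volume is $\gtrsim b_0\cdots b_{d-1}$. Summing, we get $S(E)\lesssim\Vol C<\infty$.
\end{proof}

The same terms $t_j$ absorb the error in a first order Taylor expansion.

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
Let $f$ be the diffeomorphism and $E$ the attainable set. Using M\"obius transformations, we may assume that $E$ and $E'=f(E)$ are compact subsets of $\RR^d$. There is $M\ge1$ such that $f$ is $M$-bi-Lipschitz on $E$ and, for $\xi,y\in E$,
\[
\|Df(\xi)\|\le M,\qquad |f(y)-f(\xi)-Df(\xi)(y-\xi)|\le M|y-\xi|^2 .
\]
Given a $k$-plane $L$ through $\xi$, let $L'=f(\xi)+Df(\xi)(L-\xi)$. Then
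\[
\frac{t\,\dist(f(y),L')}{t^2+|f(y)-f(\xi)|^2}\le M^3\,\frac{t\,\dist(y,L)+t\,|y-\xi|^2}{t^2+|y-\xi|^2}.
\]
Hence the numbers of $E'$ satisfy $\beta_k'(f(\xi),t)\le M^3b_k(\xi,t)$.

Let $N_j'$ be nets for $E'$. The points of $f^{-1}(N'_j)$ are at mutual distance at least $t_j/M$. So this set can be divided into $m$ subsets whose points are at mutual distance at least $t_j$, with $m$ independent of $j$. Each subset extends to a net of $E$. Thus $S(E')$ is at most a constant times the sum of $m$ series $S(E)$, formed with different nets. All of these converge by Theorem~\ref{thm:main}, and the same theorem shows that $E'$ is attainable.
\end{proof}

We also record what the criterion gives on a submanifold.

\begin{lemma}\label{lem:manifold}
Let $E$ be a compact subset of an embedded $k$-dimensional $C^{1,\alpha}$ submanifold, where $0<\alpha\le1$. If $\sum_{j\ge0}\#N_j\;t_j^{\alpha(d-k)}<\infty$, then $E$ is attainable.
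\end{lemma}

\begin{proof}
If $L$ is the tangent plane at $\xi$, then $\dist(y,L)\lesssim|y-\xi|^{1+\alpha}$ on $E$. Since $t\,r^{1+\alpha}\le t^\alpha(t^2+r^2)$, we get $b_i\lesssim t^\alpha$ for $i\ge k$ and $t\le1$. The other $b_i$ are bounded.
\end{proof}

\section{Some special examples}\label{sec:examples}

Before proving Proposition~\ref{prop:volume} we look at cases in which the series can be evaluated. In the simplest one there is an exact formula to compare it with. Take $n=3$, identify $\RR^2$ with the complex plane, and let $E$ be a finite subset of $[-1,1]$. The hull of $E\cup\{i,\infty\}$ is the union of the ideal tetrahedra with vertices $a,b,i,\infty$, one for each gap $I=(a,b)$.

Such a tetrahedron has volume $\Lambda(\theta)+\Lambda(\psi)-\Lambda(\theta+\psi)$, see~\cite{Milnor}. Here $\Lambda$ is the Lobachevsky function, and $\theta,\psi$ are the angles of the triangle $abi$ at $i$ and $a$. This volume is $\theta\log(1/\theta)+O(\theta)$, and $\theta\asymp|I|$. So the Beurling--Carleson sum is what one should expect.

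\begin{proof}[Proof of Theorem~\ref{thm:BC}]
We may take the arc to be compact, so that arc length and Euclidean distance are comparable on it. Fix $t=t_j$. For $\xi\in N_j$ let $\Gamma_\xi$ be the smallest subarc containing all points of $E$ within distance $2t$ of $\xi$. By~\eqref{eq:near} its length is $\lesssim t\beta_0(\xi,t)$. These subarcs cover $E$ and every gap of length at most $t$. Since $b_1\ge t$,
\[
\sum_{\xi\in N_j}b_0b_1\gtrsim \operatorname{length}(E)+\sum_{|I|\le t_j}|I| .
\]
Summing over $j\ge0$ shows that an attainable set is a Beurling--Carleson set.

Conversely, suppose $E$ is a Beurling--Carleson set. The subarc between two consecutive points of $N_j$ has length at least $t_j$, and almost all of it is covered by gaps. Hence
\[
t_j(\#N_j-1)\le\sum_I\min(|I|,t_j).
\]
Now $\sum_{j\ge0}\min(|I|,t_j)\lesssim|I|\,\bigl(1+\log^+(1/|I|)\bigr)$, so Lemma~\ref{lem:manifold} applies.
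\end{proof}

Next we show that Theorem~\ref{thm:invariance} cannot be improved.

\begin{prop}\label{prop:rough}
Let $\omega$ be continuous, increasing and concave, with $\omega(0)=0$ and $\omega(r)/r\to\infty$ as $r\to0$. There are a countable attainable set $E\subset\RR^2$ and a $C^1$ diffeomorphism $f$ of $\RR^2$, with $\|Df(x)-Df(x')\|\lesssim\omega(|x-x'|)$, such that $f(E)$ is not attainable.
\end{prop}

\begin{proof}
For $m\ge1$ put $x_m=2^{-m}$. Choose $r_m\le4^{-m}/10$ with $\omega(r_m)\le1$ and $\kappa_m=\omega(r_m)/r_m\ge2^m$. Let $M_m=\lceil 2^{-m}/r_m\rceil$. Let $E_m$ be the arithmetic progression on the real axis from $x_m-r_m$ to $x_m+r_m$ with step $r_m2^{-M_m}$, and put $E=\{0\}\cup\bigcup E_m$.

The gaps of $E_m$ contribute $2r_m\bigl(M_m\log2+\log(1/r_m)\bigr)$ to the Beurling--Carleson sum, and this is summable in $m$. So are the contributions of the gaps between the sets $E_m$. Thus $E$ is attainable.

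Fix a smooth function $\chi$ supported in $[-2,2]$, with $\chi(x)=x^2$ on $[-1,1]$. Put
\[
u(x)=\sum_m\kappa_mr_m^2\,\chi\Bigl(\frac{x-x_m}{r_m}\Bigr),\qquad f(x,y)=(x,y+u(x)).
\]
The summands have disjoint supports. Over a distance $r$, the derivative of the $m$th summand changes by $\lesssim\min(\omega(r_m),\kappa_mr)$, which is at most $\omega(r)$ by concavity. So $f$ has the required regularity.

The set $f(E_m)$ lies on an arc of the parabola $y=\kappa_m(x-x_m)^2$ with slope at most $2$. Suppose $4r_m2^{-M_m}\le t_j\le r_m/4$, which holds for at least $M_m/2$ values of $j$. A net of $f(E)$ at this scale has $\gtrsim r_m/t_j$ points in $f(E_m)$.

For each such point $\xi$ there are $y_1,y_2\in f(E_m)$ whose abscissae differ from that of $\xi$ by $a$ and $2a$, where $t_j/2\le|a|\le t_j$. Then $|\det(y_1-\xi,y_2-\xi)|=2\kappa_m|a|^3$. By~\eqref{eq:near} and~\eqref{eq:K} we get $\beta_0\beta_1\gtrsim\kappa_mt_j$. So the net points in $f(E_m)$ contribute $\gtrsim\kappa_mr_mM_m\ge1$ to $S(f(E))$, and the series diverges.
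\end{proof}

\begin{remark}\label{rem:tails}
Theorem~\ref{thm:main} is false for the usual Jones numbers, in which the supremum is taken only over $|y-\xi|\le At$ for a fixed $A$. Add to the above set $E$ the points $y_m=(x_m+2r_m,\,r_m/M_m)$.

Using horizontal lines, we see that $y_m$ affects the local numbers $\beta_1$ only at scales $t\gtrsim r_m$, at boundedly many net points of each scale, and by $\lesssim r_m/(M_mt)$. Since $\sum1/M_m<\infty$ and $\sum t_j\#N_j<\infty$, the local series converges.

On the other hand, let $\xi\in E_m$ and let $t$ be one of the scales used in the proof. The point $y_m$, together with a point of $E_m$ at distance about $t$ from $\xi$, shows that $|K(\xi,t)|\gtrsim t/(r_mM_m)$. So each $E_m$ contributes $\gtrsim1$ to $S$, and the enlarged set is not attainable.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
On a compact subset of a $k$-dimensional submanifold we have $\#N_j\lesssim t_j^{-k}$. So Lemma~\ref{lem:manifold} applies if $\alpha(d-k)>k$.

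Suppose $\alpha(d-k)\le k$. If $\alpha=1$, take $E=[0,1]^k$. Then $b_0\cdots b_{d-1}\asymp t^{d-k}$ and $\#N_j\asymp t_j^{-k}$, so $S(E)=\infty$.

If $\alpha<1$, let $\psi(x)=(\cos x,\cos2x,\dots,\cos(d-k)x)$. For a large power $\lambda$ of $2$, let $E$ be the graph over $[0,1]^k$ of the $C^{1,\alpha}$ Weierstrass function
\[
u(x)=\sum_{i\ge0}\lambda^{-i(1+\alpha)}\psi(\lambda^ix_1).
\]
Let $t=\lambda^{-m}$ with $m$ large. Consider the points $\xi=(x,u(x))$ with $x\in2\pi t\,\ZZ^k\cap[\frac14,\frac34]^k$. There are $\asymp t^{-k}$ of them, and we choose the net at scale $t$ to contain them. For $0\le a\le2\pi$,
\[
u(x+ate_1)+u(x-ate_1)-2u(x)=t^{1+\alpha}\bigl(2\psi(a)-2\psi(0)+O(\lambda^{\alpha-1})\bigr).
\]
Here the terms with $i<m$ are estimated by their second derivatives, and those with $i>m$ by their size.

The vectors $\psi(a)-\psi(0)$ span $\RR^{d-k}$. So if $\lambda$ is large enough, \eqref{eq:near} shows that a bounded multiple of $K(\xi,t)$ contains $d-k$ vectors of $\{0\}\times\RR^{d-k}$ with determinant $\gtrsim t^{\alpha(d-k)}$. It also contains vectors projecting to $e_1,\dots,e_k\in\RR^k$, which come from the points over $x+te_i$. Hence $|K(\xi,t)|\gtrsim t^{\alpha(d-k)}$. Each of these scales contributes $\gtrsim t^{\alpha(d-k)-k}\ge1$ to $S(E)$, so $E$ is not attainable.
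\end{proof}

\section{The main volume estimate}\label{sec:volume}

We now prove Proposition~\ref{prop:volume}. The plan is to cut the hull by the horospheres $s=t$, and to trap each slice between two unions of copies of the local hulls. Let
\[
A(t)=\{z\in\RR^d:(z,t)\in\C(E\cup\{\infty\})\},
\]
in upper half-space coordinates. By~\eqref{eq:variance} these sets increase with $t$.

\begin{lemma}\label{lem:slice}
If $N$ is a net of $E$ at scale $t$, then
\[
\bigcup_{\xi\in N}\bigl(\xi+tK(\xi,t)\bigr)\ \subset\ A(t)\ \subset\ \bigcup_{\xi\in N}\bigl(\xi+6tK(\xi,t)\bigr).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lift}, each $z\in\xi+tK(\xi,t)$ is the projection of a point of $\conv\{\hat y:y\in E\}$ at which $s^2\le\ell_\xi\le t^2$. The point over $z$ at height $t$ lies on or above this one, so $z\in A(t)$.

Now let $z\in A(t)$, and take $y_i,p_i$ as in~\eqref{eq:variance} with $s=t$. Some $y_i$ is within distance $t$ of $z$, so there is $\xi\in N$ with $|z-\xi|\le2t$. By~\eqref{eq:invert},
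\[
z-\xi=t\sum_i c_i\,\phi_{\xi,t}(y_i),\qquad\text{where}\quad c_i=p_i\Bigl(1+\frac{|y_i-\xi|^2}{t^2}\Bigr).
\]
Since $z$ is the mean of the $y_i$,
\[
\sum_ic_i=1+\frac{\sum p_i|y_i-z|^2+|z-\xi|^2}{t^2}\le6 .
\]
As $K(\xi,t)$ is convex and contains $0$, it follows that $z-\xi\in6tK(\xi,t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:volume}]
The set $\xi+tK(\xi,t)$ lies in the closed ball of radius $t/2$ about $\xi$. As $\xi$ runs over a net at scale $t$, these balls have disjoint interiors. So Lemma~\ref{lem:slice} gives
\[
\sum_{\xi\in N_j}|K(\xi,t_j)|\ \le\ \frac{|A(t_j)|}{t_j^d}\ \le\ 6^d\sum_{\xi\in N_j}|K(\xi,t_j)| .
\]
By~\eqref{eq:dvol} and the monotonicity of $A(t)$,
\[
\Vol\C(E\cup\{\infty\})=\int_0^\infty\frac{|A(t)|}{t^{d}}\,\frac{dt}{t}\asymp\sum_{j\in\ZZ}\frac{|A(t_j)|}{t_j^d}.
\]
Together with~\eqref{eq:K}, this is the required estimate.
\end{proof}

Theorems~\ref{thm:main}--\ref{thm:holder} are now fully proved.

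\section{Size in odd dimensions}\label{sec:odd}

In this section $d=2k$. The point is that each term of $S(E)$ bounds the mass which a sufficiently spread out measure can give to the corresponding ball. For $k=1$ and subsets of a line, Theorem~\ref{thm:odd} amounts to a known property of Beurling--Carleson sets, see~\cite{BBC}.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Suppose that $E$ is attainable and $\Hm^h(E)>0$. By Frostman's lemma~\cite[Chapter~II]{Car2}, $E$ carries a non-zero finite measure $\mu$ which gives mass at most $h(r)$ to every ball of radius $r\le1$.

Let $j\ge1$, $t=t_j$ and $\xi\in N_j$. Put $r=t\,b_{k-1}$, so that $t^2\le r\le1$. By~\eqref{eq:near} and Lemma~\ref{lem:widths}(i), the set $E\cap B(\xi,t)$ lies in a box with sides $\lesssim tb_0,\dots,tb_{d-1}$. We have $tb_i\ge r$ for $i<k$, and $tb_i\le r$ for $i\ge k$. So the box is covered by $\lesssim\prod_{i<k}(tb_i/r)$ balls of radius $r$. Hence
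\[
\mu(B(\xi,t))\lesssim t^k\,b_0\cdots b_{k-1}\,g(r)\le b_0\cdots b_{d-1}\,g(t^2),
\]
where the last step uses $b_i\ge t$ and $d-k=k$. These balls cover $E$. Summing over $\xi$ and $j$, we find
\[
\mu(E)\sum_{j\ge1}\frac1{g(4^{-j})}\lesssim S(E)<\infty .
\]
Since $g$ is monotone, the integral in the theorem converges.

Conversely, suppose that the integral converges. Normalise so that $h(1)=1$. We construct a compact subset of $[0,1]^k$ by selecting $M_j$ closed dyadic cubes of side $t_j$, in such a way that
\[
1\le M_j\,h(t_j)\le2^k .
\]
Start with the unit cube. If $M_jh(t_{j+1})\ge1$, keep one child of each selected cube. Otherwise keep all $2^k$ children. The inequalities persist because $2^{-k}\le h(t_{j+1})/h(t_j)\le1$.

Let $E$ be the limiting set, and spread unit mass equally over the selected cubes of each generation. A set of diameter $r\le1$ receives mass $\lesssim h(r)$, so $\Hm^h(E)>0$. Moreover
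\[
\sum_j\#N_j\,t_j^k\lesssim\sum_jM_jt_j^k\lesssim\sum_j\frac1{g(t_j)}<\infty .
\]
By Lemma~\ref{lem:manifold}, $E$ is attainable.
\end{proof}

\section{Extension to even dimensions}\label{sec:even}

Now let $d=2k+1$. Since $b_i\ge t$ for the $k$ indices $i>k$, we have $b_0\cdots b_{d-1}\ge t^k\beta_0\cdots\beta_k$. Theorem~\ref{thm:even} therefore follows from Theorem~\ref{thm:main} and the following Euclidean statement.

\begin{prop}\label{prop:rect}
Let $1\le k<d$, and let $E\subset\RR^d$ be a compact set with
\[
W=\sum_{j\ge0}\sum_{\xi\in N_j}t_j^k\prod_{i=0}^k\beta_i(\xi,t_j)<\infty .
\]
Then $\Hm^k(E)<\infty$, and $\Hm^k$-almost all of $E$ is covered by countably many $k$-dimensional Lipschitz graphs.
\end{prop}

The proof is a stopping time argument of the kind used by David and Semmes~\cite{DS}. The difficulty is that the product controls $\beta_k$ only where $\beta_{k-1}$ is not small. Where $\beta_{k-1}$ is small, however, $E$ is close to a $(k-1)$-plane, and its $k$-dimensional size drops by a large factor on passing to a smaller scale.

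We first arrange the nets in a forest. Its vertices are the pairs $Q=(\xi_Q,t_Q)$ with $t_Q=4^{-l}$ and $\xi_Q\in N_{2l}$, for $l\ge0$. If $l\ge1$, the parent of $Q$ is given by a point of $N_{2l-2}$ nearest to $\xi_Q$. The centres of all descendants of $Q$ lie within $\frac43t_Q$ of $\xi_Q$. By K\"onig's lemma, every point of $E$ is the limit of the centres along an infinite descending path.

Call two distinct vertices \emph{unrelated} if neither descends from the other. For unrelated vertices,
\begin{equation}\label{eq:sep}
|\xi_Q-\xi_{Q'}|\ge\tfrac16\max(t_Q,t_{Q'}).
\end{equation}
This is clear if $t_Q=t_{Q'}$. If $t_Q>t_{Q'}$, let $R$ be the vertex of scale $t_Q/4$ on the path to $Q'$. Its parent is not $Q$, so $|\xi_R-\xi_Q|\ge t_Q/2$. On the other hand $|\xi_{Q'}-\xi_R|\le t_Q/3$.

Write $\beta_i(Q)=\beta_i(\xi_Q,t_Q)$ and $w(Q)=\beta_0(Q)\cdots\beta_k(Q)$. For a linear subspace $L$, let
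\[
e_Q(L)=\sup_{y\in E}\dist(\phi_{\xi_Q,t_Q}(y),L).
\]
Let $V_Q$ be the span of the $k$ longest axes of the ellipsoid which Lemma~\ref{lem:widths} attaches to $\phi_{\xi_Q,t_Q}(E)$. Then $e_Q(V_Q)\le\sqrt d\,\beta_k(Q)$. In the rest of this section, implied constants depend only on $d$.

If $P$ is the parent of $Q$, then
\begin{equation}\label{eq:parent}
e_Q(L)\lesssim e_P(L).
\end{equation}
Indeed, applying~\eqref{eq:invert} at $P$ to both $y$ and $\xi_Q$ gives
\[
\dist(y-\xi_Q,L)\le e_P(L)\,\bigl(3t_P^2+|y-\xi_P|^2\bigr)/t_P\lesssim e_P(L)\,\bigl(t_Q^2+|y-\xi_Q|^2\bigr)/t_Q .
\]

Fix small constants $\delta=4^{-m}$ and $\eta$, to be chosen in that order. Call $Q$ \emph{degenerate} if $\beta_{k-1}(Q)\le\delta$. Starting from a vertex $T$, follow each descending path, and stop at the first vertex $Q$, possibly $T$ itself, for which either
\begin{enumerate}
\item[(a)] $Q$ is degenerate, or
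\item[(b)] $Q$ is not degenerate, but the sum of $w$ over the path from $T$ to $Q$ inclusive exceeds $\eta$.
\end{enumerate}
The \emph{region} $\mathcal R(T)$ consists of all the vertices visited, including those at which we stop.

\begin{lemma}\label{lem:region}
Suppose that $\eta$ is small enough in terms of $\delta$ and $d$.
\begin{enumerate}
\item[(i)] Assume we do not stop at $T$. If $Q\in\mathcal R(T)$, $y\in E$ and $t_Q/6\le|y-\xi_Q|\le3t_T$, then $\dist(y-\xi_Q,V_T)\le\frac12|y-\xi_Q|$.
\item[(ii)] Let $R\in\mathcal R(T)$. Any family of pairwise unrelated vertices of $\mathcal R(T)$, each equal to or descended from $R$, satisfies $\sum t_Q^k\le48^k\,t_R^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Measure the angle between two $k$-dimensional subspaces by the norm of the difference of their orthogonal projections. This equals the greatest distance of a unit vector in one from the other.

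Let $Q$ be a vertex of the region at which we do not stop. It is not degenerate, so $\beta_k(Q)\le\delta^{-k}w(Q)$. Its ellipsoid contains the ball of radius $\delta/\sqrt d$ in $V_Q$. If $Q\ne T$ has parent $P$, this ball lies within $e_Q(V_P)$ of $V_P$. So by~\eqref{eq:parent},
\[
\angle(V_Q,V_P)\lesssim\delta^{-1}\beta_k(P)\le\delta^{-k-1}w(P).
\]
Summing along the path from $T$, we get
\[
e_Q(V_T)\le e_Q(V_Q)+\angle(V_Q,V_T)\lesssim\delta^{-k-1}\eta .
\]
By~\eqref{eq:parent}, such a bound holds for the children of $Q$ too. So under the assumption of (i), for small $\eta$ we have $e_Q(V_T)\le10^{-3}$ throughout $\mathcal R(T)$.

To prove (i), put $r=|y-\xi_Q|$. Choose $R$ on the path from $T$ to $Q$ with $t_R/6\le r\le3t_R$. Both $y$ and $\xi_Q$ lie within $5t_R$ of $\xi_R$. By~\eqref{eq:invert},
\[
\dist(y-\xi_Q,V_T)\le52\,t_R\,e_R(V_T)\le r/2 .
\]

Part (ii) is trivial if we stop at $T$. Otherwise let $\pi$ be the orthogonal projection to $V_T$. By (i) and~\eqref{eq:sep}, distinct members of the family satisfy $|\pi\xi_Q-\pi\xi_{Q'}|\ge\max(t_Q,t_{Q'})/12$. So the open balls in $V_T$ with centres $\pi\xi_Q$ and radii $t_Q/24$ are disjoint. They all lie in the ball of radius $2t_R$ about $\pi\xi_R$, and we compare volumes.
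\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rect}]
Call the vertices of scale $1$ the \emph{tops} of generation $0$. Given a top $T$ of generation $i$ and a stopping vertex $Q$ of $\mathcal R(T)$, declare all descendants of $Q$ of scale $\delta t_Q$ to be tops of generation $i+1$. The regions of distinct tops are disjoint. Let $a_i$ be the sum of $t_T^k$ over the tops of generation $i$. Let $W_i$ be the sum of $w(R)t_R^k$ over their regions, so that $\sum W_i\le W$.

Suppose $Q$ is a stopping vertex of type (a). By~\eqref{eq:invert}, the centres of the new tops below it lie within $3\delta t_Q$ of a $(k-1)$-plane. They are within $\frac43t_Q$ of $\xi_Q$ and at mutual distance at least $\delta t_Q$. So there are $\lesssim\delta^{1-k}$ of them, and they contribute $\lesssim\delta t_Q^k$ to $a_{i+1}$. The stopping vertices of a region are pairwise unrelated. By Lemma~\ref{lem:region}(ii), the total contribution of type (a) is therefore $\lesssim\delta a_i$. We fix $\delta$ so that it is at most $a_i/2$, and then fix $\eta$ as in the lemma.

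For the stopping vertices of type (b) in $\mathcal R(T)$, the stopping rule and Lemma~\ref{lem:region}(ii) give
\[
\sum_Qt_Q^k\ \le\ \frac1\eta\sum_{R\in\mathcal R(T)}w(R)\sum_{Q\text{ at or below }R}t_Q^k\ \le\ \frac{48^k}{\eta}\sum_{R\in\mathcal R(T)}w(R)\,t_R^k .
\]
Each of them produces $\lesssim\delta^{-d}$ new tops. Altogether $a_{i+1}\le\frac12a_i+cW_i$, with $c$ independent of $i$. Hence $\sum a_i<\infty$.

Every vertex either belongs to a region, or lies fewer than $m$ levels below a stopping vertex. Apply Lemma~\ref{lem:region}(ii) in each region, both to its vertices of scale $4^{-l}$ and to its stopping vertices. This gives
\[
\#N_{2l}\;4^{-lk}\lesssim\sum_ia_i\qquad\text{for all } l\ge0 .
\]
The balls of radius $4^{-l}$ about the points of $N_{2l}$ cover $E$, so $\Hm^k(E)<\infty$.

Finally, represent each point of $E$ by an infinite descending path. If the path meets a top of every generation, then for each $i$ the point lies within $2t_T$ of $\xi_T$ for some top $T$ of generation $i$. Since $a_i\to0$, these points form a set of $\Hm^k$ measure zero.

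Any other path eventually stays in a single region $\mathcal R(T)$. Let $E_T$ be the set of limits of such paths. For distinct $x,y\in E_T$ we have $|x-y|\le\frac83t_T$. Letting $\xi_Q\to x$ in Lemma~\ref{lem:region}(i), we obtain $\dist(y-x,V_T)\le\frac12|y-x|$. Thus $E_T$ lies in a Lipschitz graph over $V_T$, and there are only countably many tops $T$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BE} I.~Benjamini and R.~Eldan, Convex hulls in the hyperbolic space, \emph{Geom. Dedicata} 160 (2012), 365--371.

\bibitem{BBC} R.~Berman, L.~Brown and W.~Cohn, Moduli of continuity and generalized BCH sets, \emph{Rocky Mountain J. Math.} 17 (1987), 315--338.

\bibitem{Bishop} C.~J.~Bishop, Weil--Petersson curves, $\beta$-numbers, and minimal surfaces, \emph{Ann. of Math.} 202 (2025).

\bibitem{BJ} C.~J.~Bishop and P.~W.~Jones, Wiggly sets and limit sets, \emph{Ark. Mat.} 35 (1997), 201--224.

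\bibitem{Car1} L.~Carleson, Sets of uniqueness for functions regular in the unit circle, \emph{Acta Math.} 87 (1952), 325--345.

\bibitem{Car2} L.~Carleson, \emph{Selected Problems on Exceptional Sets}, Van Nostrand, 1967.

\bibitem{DS} G.~David and S.~Semmes, \emph{Singular integrals and rectifiable sets in $\RR^n$}, Ast\'erisque 193, 1991.

\bibitem{ES} H.~Edelsbrunner and R.~Seidel, Voronoi diagrams and arrangements, \emph{Discrete Comput. Geom.} 1 (1986), 25--44.

\bibitem{Jones} P.~W.~Jones, Rectifiable sets and the traveling salesman problem, \emph{Invent. Math.} 102 (1990), 1--15.

\bibitem{Mac} C.~MacMahon, Convex hull volumes in hyperbolic 3-space, arXiv:2604.27291 (2026).

\bibitem{Milnor} J.~Milnor, Hyperbolic geometry: the first 150 years, \emph{Bull. Amer. Math. Soc.} 6 (1982), 9--24.

\bibitem{Rivin} I.~Rivin, Asymptotics of convex sets in Euclidean and hyperbolic spaces, \emph{Adv. Math.} 220 (2009), 1297--1315.

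\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: the Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
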